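# Beyond the average type I error: sharp guarantees for Bayesian borrowing designs when the prior is wrong

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian trials that borrow historical control data hold their type I error at the nominal level on average, provided that the design prior equals the analysis prior. For the mixture priors used in practice, other design priors have been examined numerically, one scenario at a time. We determine the worst case exactly. Our main result is that mixing priors can only reduce, in convex order, the variability of the significance level that a Bayesian design implicitly uses. Static borrowing is therefore least favourable among all normal mixture priors whose components are worth at most $n_0$ patients. If the two priors imply predictive distributions that are at most $\mu$ apart on the standard normal scale, the average type I error is at most $\Phi(-z_\alpha+\mu\sqrt\gamma)$, where $\gamma=\frac{n_t}{n_t+n_c}\cdot\frac{n_0}{n_0+n_c}$ and $n_t,n_c$ are the arm sizes. This bound is attained. We also give a bound for arbitrary design priors and a sharp Kullback–Leibler inequality. For two balanced pivotal trials that share a prior, the worst-case probability of two false positives is $\alpha^{4/3+o(1)}$ rather than $\alpha^2$. The basic comparison extends to covariate adjustment with unknown variance, and to exponential, binary and Poisson endpoints.

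## 1 Introduction

Control groups are costly to recruit, and often much is already known about them. Hybrid trials use this knowledge by combining a randomized control arm with an informative prior built from earlier studies [1]. The usual choices are mixtures, such as the meta-analytic predictive (MAP) prior and its robust version [2, 3]. These borrow *dynamically*, giving the historical data less weight when the new controls disagree with them. A single normal prior borrows *statically*, with a fixed weight.

Borrowing of either kind cannot increase power under strict type I error control [4]. Best et al. [5] therefore proposed averaging the type I error over a *design prior*. For normal data, they showed that this average equals the nominal level when the design prior is the *analysis prior*. Ohlssen et al. [6] relate this calibration to predictive p-values and use it for multiple testing.

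The guarantee requires the two priors to agree, whereas the concern of a regulator is that they may not. Fontana and Held [7] give closed forms for a normal analysis prior, but treat mixture analysis priors by numerical integration. Other work examines tuning parameters and the limit of extreme conflict [8, 9], or changes the test so that the error is capped [10, 11]. To our knowledge, no sharp bound is available for the unmodified Bayesian design over the class of priors in use. Nor does average control settle whether large errors are rare, or how errors accumulate when a prior is reused.

In this paper we answer these questions with one comparison theorem. It identifies the least favourable analysis prior and shows that the worst case depends on the design through a single number, the largest reduction in variance that a component of the prior can produce. The bounds hold in finite samples and for every number, location and weighting of components.

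Section 2 presents the results, Sections 3 and 4 apply them to a trial in Crohn's disease, and Section 5 discusses their scope. All proofs are in the supplementary material.

## 2 Methods

### 2.1 Introductory considerations

Let the control and treatment means be independent given the parameters, with

$$X\sim\mathcal N(\theta,\sigma^2/n_c),\qquad Y\sim\mathcal N(\theta+\delta,\sigma^2/n_t),$$

where $\sigma$ is known and $\delta>0$ indicates benefit. Put $n=n_t+n_c$ and $\lambda=n_t/n\in(0,1)$. We write $\bar\Phi=1-\Phi$, $z_c=\bar\Phi^{-1}(c)$ and $z=z_\alpha$. The letters $G,N,N_1,N_2,\dots$ denote independent standard normal variables.

The analysis uses a proper prior $\pi$ for $\theta$ and a flat prior for the treatment mean. Study success is the event

$$A_\pi=\{\Pr(\delta\le0\mid X,Y)\le\alpha\}.$$

From here on, data are generated with $\delta=0$. Negative values of $\delta$ only make success less likely. The posterior probability is

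$$\Pr(\delta\le 0\mid x,y)=\int\bar\Phi\Big(\frac{y-\theta}{\sigma/\sqrt{n_t}}\Big)\,\pi(d\theta\mid x).\tag{1}$$

The right side is the null predictive probability that $Y\ge y$ given $X=x$, that is, a conditional predictive p-value [6, 12]. It is continuous and strictly decreasing in $y$. Hence, for some function $q$,

$$A_\pi=\{Y\ge q(X)\},\qquad \Pr(A_\pi\mid X)=\alpha\quad\text{when }\theta\sim\pi.\tag{2}$$

Averaging (2) gives the known control of the average type I error.

For $s\ge0$, let $\mathcal P_s$ be the class of all mixtures of normal distributions with standard deviations at least $s$. Each component is then worth at most $n_0=\sigma^2/s^2$ patients, and $\mathcal P_0$ contains every prior. With a flat initial prior on the mean, the usual normal-theory MAP, normalized power and commensurate priors belong to $\mathcal P_s$, with $n_0$ the historical sample size. So do their robust versions. Define

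$$\gamma=\frac{\lambda}{1+n_cs^2/\sigma^2}=\frac{n_t}{n_t+n_c}\cdot\frac{n_0}{n_0+n_c}.\tag{3}$$

This is the proportion by which a normal prior with variance $s^2$ reduces the posterior variance of $\delta$. For $s=0$ we have $\gamma=\lambda$.

### 2.2 A metric that determines all type I errors

Consider the pooled mean and the classical test statistic,

$$S=\frac{n_tY+n_cX}{n},\qquad Z=\frac{Y-X}{\sigma\sqrt{1/n_t+1/n_c}}.$$

Under the null hypothesis, $Z$ is standard normal and independent of $(\theta,S)$. The *conditional level*

$$r_\pi(S)=\Pr(A_\pi\mid S)$$

therefore does not depend on $\theta$. The Bayesian design is in fact the classical test carried out at the data-dependent level $r_\pi(S)$. Calderazzo et al. [10] use a related representation, indexed by the control mean.

The pointwise type I error, and its average under a design prior $\pi^*$, are

$$a_\pi(\theta)=E\{r_\pi(S)\mid\theta\},\qquad \alpha^*=\int a_\pi(\theta)\,\pi^*(d\theta).$$

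Average control says only that $r_\pi(S)$ has mean $\alpha$ when $\theta\sim\pi$. Our main result bounds its whole distribution.

We write $U\le_{\rm cx}V$ if $Ef(U)\le Ef(V)$ for all continuous convex $f$. For variables in $[0,1]$ with equal means, this is equivalent to $E(U-c)_+\le E(V-c)_+$ for all $c\in(0,1)$ [13]. Put

$$h_\gamma(g)=\Phi\Big(\frac{\sqrt\gamma\,g-z}{\sqrt{1-\gamma}}\Big).$$

**Theorem 1.** *Let $\theta\sim\pi$.*

*(a) Write $\pi=\int\pi_\omega\,\nu(d\omega)$ as a mixture of arbitrary priors, and generate $\theta$ by drawing $\omega\sim\nu$ and then $\theta\sim\pi_\omega$. Then*

$$r_\pi(S)\le_{\rm cx}r_{\pi_\omega}(S).$$

*(b) If $\pi\in\mathcal P_s$, then*

$$r_\pi(S)\le_{\rm cx}h_\gamma(G).\tag{4}$$

*The two sides have the same distribution when $\pi$ is normal with variance $s^2$.*

The reason is as follows. Among all tests of conditional level $\alpha$ given the control arm, the Bayesian test disagrees least with each classical test. An analyst who is told the mixture component also has conditional level $\alpha$, and so disagrees at least as often. Conditioning on $S$ instead of $X$ turns these disagreement probabilities into the quantities $E(r-c)_+$.

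Convex order has been used to compare posterior predictive p-values with the uniform distribution [14]. Here the p-value is already uniform, and the order describes how strongly the decision can depend on the control response.

### 2.3 Specific considerations when the design prior differs from the analysis prior

Let $m$ and $m^*$ be the null predictive densities of $S$ under $\pi$ and $\pi^*$. Let $\beta(t)$ be the power of the most powerful level-$t$ test of $m$ against $m^*$. This curve measures how visible the misspecification is in a trial of the given size. It is defined for every design prior, including a point mass.

We say that $\pi^*$ is *within distance $\mu$* of $\pi$ if

$$\beta(t)\le\Phi\{\Phi^{-1}(t)+\mu\}\quad\text{for all }t.$$

In words, $m$ and $m^*$ are no easier to distinguish than $\mathcal N(0,1)$ and $\mathcal N(\mu,1)$. This way of measuring distance is taken from Dong et al. [15]. We write KL for the Kullback–Leibler divergence, and $\mathrm{kl}(a,b)$ for the divergence of Bernoulli($a$) from Bernoulli($b$).

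**Theorem 2.** *Let $\pi\in\mathcal P_s$ and let $\pi^*$ be any design prior.*

*(a) The average type I error satisfies*

$$\alpha^*\le E\,\beta\Big\{\Phi\Big(\frac{\sqrt{1-\gamma}\,N-z}{\sqrt\gamma}\Big)\Big\}.$$

*Equality holds if $\pi$ is normal with variance $s^2$ and $m^*/m$ is nondecreasing.*

*(b) Over all $\pi\in\mathcal P_s$ and all $\pi^*$ within distance $\mu$ of $\pi$,*

$$\max\alpha^*=\Phi(-z+\mu\sqrt\gamma).\tag{5}$$

*(c) If $\alpha^*\ge\alpha$, then*

$$\mathrm{kl}(\alpha^*,\alpha)\le\gamma\,\mathrm{KL}(m^*\,\|\,m)\le\gamma\,\mathrm{KL}(\pi^*\,\|\,\pi).$$

*In the first inequality, no constant smaller than $\gamma$ is valid for all $\alpha$.*

*(d) At every $\theta$ for which $a_\pi(\theta)\ge\alpha$,*

$$\mathrm{kl}\{a_\pi(\theta),\alpha\}\le-\gamma\log\int e^{-n(\theta-\theta')^2/(2\sigma^2)}\,\pi(d\theta').$$

Average control alone would give only $\alpha^*\le\beta(\alpha)$, which corresponds to $\gamma=1$. The smaller constant is the protection supplied by the concurrent controls, and it is present for every prior. Part (d) is a frequentist statement that involves no design prior.

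Equation (5) also solves the calibration problem. To ensure $\alpha^*\le\alpha_0$ for every such pair of priors, it is necessary and sufficient to require a posterior probability of benefit of at least

$$\Phi(z_{\alpha_0}+\mu\sqrt\gamma).\tag{6}$$

The distance is easy to bound in a common situation. Suppose that $\pi^*$ is obtained by moving each component mean of $\pi$ by at most $\Delta$. The components may move by different amounts and in different directions. Then $\pi^*$ is within distance

$$\mu=\Delta\big/\sqrt{s^2+\sigma^2/n}\tag{7}$$

of $\pi$.

### 2.4 Specific considerations when a prior is reused

Trials that borrow from the same source may share the same drift, so that their false positives are dependent. The next result limits both the spread of the pointwise error and this dependence.

**Theorem 3.**

*(a) If $\theta\sim\pi\in\mathcal P_s$, then $a_\pi(\theta)\le_{\rm cx}h_\gamma(G)$.*

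*(b) Consider $k$ null trials with the same $\alpha$, for each of which the value of (3) is at most $\gamma$. Suppose that each control mean has its own trial's analysis prior as marginal distribution, with arbitrary dependence between trials. Suppose also that the trials are independent given these means. Then the number $R$ of false positives satisfies*

$$R\le_{\rm cx}\sum_{i=1}^k\mathbb 1\{\sqrt\gamma\,G+\sqrt{1-\gamma}\,N_i\ge z\}.$$

*(c) Fix $\lambda$, $t\in(0,1)$ and $k\ge1$, and let all trials in (b) have allocation fraction $\lambda$. As $\alpha\to0$, the suprema over all priors, and over all dependence between the control means, are*

$$\sup\Pr\{a_\pi(\theta)\ge t\}=\alpha^{1/\lambda+o(1)},\qquad \sup\Pr(R=k)=\alpha^{k/\{1+(k-1)\lambda\}+o(1)}.$$

For $\gamma=\lambda$, the sum in (b) counts the unadjusted false positives in one trial with $k$ treatment arms and a shared control arm [16]. Thus, under the agreed prior, *reusing historical controls never clusters false positives more than sharing one concurrent control arm does*. The clustering caused by reusing a control sample is discussed by Dale et al. [17].

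With 1:1 randomization, part (c) says that large pointwise errors have prior probability at most $\alpha^{2+o(1)}$. Markov's inequality gives only order $\alpha$. On the other hand, two trials can both be false positives with probability $\alpha^{4/3+o(1)}$. Average control in each trial therefore does not preserve the $\alpha^2$ standard of two independent pivotal trials.

### 2.5 Specific considerations for other endpoints

Taking $\omega=\theta$ in Theorem 1(a) compares the Bayesian design with an *oracle* that knows the nuisance parameter. This comparison holds in the following models.

1. **Covariates and unknown variance.** The data are $D\sim\mathcal N(Wb+\delta T,\sigma^2I)$, where $(W,T)$ has full column rank and leaves at least one residual degree of freedom. Here $\theta=(b,\sigma)$, and $\delta$ has an independent flat prior. Put $Y=T^{\mathsf T}D/\|T\|$. Let $S$ consist of the coefficients and residual sum of squares from regressing $D$ on $W$.
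2. **Exponential endpoints.** $X$ and $Y$ are the total times at risk until prespecified numbers of events. The hazards are $\theta$ and $\theta_t$, the prior for $\theta_t$ is $d\theta_t/\theta_t$, and $S=X+Y$.
3. **Binary or Poisson endpoints.** $X$ and $Y$ count favourable events, with probabilities or rates $\theta$ and $\theta_t$ in the interior of their range. The prior for $\theta_t$ is $d\theta_t/\theta_t$, with the posterior read as a point mass at zero if $Y=0$, and $S=X+Y$.

In each model, success means that the posterior probability of no benefit is at most $\alpha$. The oracle rejects when $Y\ge y_\theta$, where $y_\theta$ is the largest value with $\Pr_\theta(Y\ge y_\theta)\ge\alpha$. Let $r^\circ$ be its rejection probability given $(\theta,S)$.

**Theorem 4.** *In these three models, for every proper prior $\pi$, with $\theta\sim\pi$, and for every $c\in(0,1)$,*

$$E\{r_\pi(S)-c\}_+\le E(r^\circ-c)_+.\tag{8}$$

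*In models 1 and 2 both variables have mean $\alpha$, so $r_\pi(S)\le_{\rm cx}r^\circ$, with equality for point priors. In model 3 the treatment prior may instead be any beta or gamma distribution whose first shape parameter is at most one. The term $E_\pi\max_y\Pr_\theta(Y=y)$ is then added to the right side of (8).*

In model 1, this includes exact average control when the variance is shared between the arms and has an arbitrary prior. Whenever (8) holds without the extra term, the first step in the proof of Theorem 2 gives

$$\alpha^*\le\int_0^1Q_L(u)\,Q^\circ(u)\,du,$$

where $Q_L$ and $Q^\circ$ are the quantile functions of $m^*(S)/m(S)$ and $r^\circ$ under $\pi$.

## 3 Case Study 1: Misspecifying a prior for the placebo response

### 3.1 Design

We take the Crohn's disease design of Best et al. [5], with $n_t=40$, $n_c=20$, $\sigma=88$ and $\alpha=0.025$. We reverse the sign of the endpoint, and replace their very vague prior for the treatment arm by a flat one.

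Their MAP prior has three normal components, with weights 0.51, 0.44 and 0.05 and standard deviations 19.9, 7.6 and 51.7. Their robust MAP prior gives weight 0.2 to a further component with standard deviation 88. Both priors belong to $\mathcal P_{7.6}$, so $\gamma=0.58$.

### 3.2 Average type I error

Table 1 applies (5)–(7) when every component mean may be wrong by up to $\Delta$ points of the disease activity index. The bounds hold for both priors, and remain valid for any other choice of robust weight.

**Table 1.** Upper bounds on the average type I error, and the posterior threshold that restores 2.5%.

| $\Delta$ | $\mu$ | From average control alone | From Theorem 2 | Threshold (6) |
|---|---|---|---|---|
| 2.5 | 0.18 | 3.8% | 3.4% | 0.982 |
| 5 | 0.37 | 5.5% | 4.6% | 0.987 |
| 10 | 0.73 | 11.0% | 8.0% | 0.994 |

The last two columns cannot be lowered without using more about the prior than its narrowest component, since that component alone attains them.

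## 4 Case Study 2: Two pivotal trials with the same prior

Now suppose that the design is run twice with the same prior, and that approval requires two successes. Without borrowing, an ineffective drug is approved with probability $\alpha^2=0.000625$.

Let $J(\gamma)=E\,h_\gamma(G)^2$. This is the probability that two standard normal variables with correlation $\gamma$ both exceed $z$. By Theorem 3(b), the approval probability is at most $J(2/3)\approx0.0075$ for every prior.

Theorem 1(a) improves this for a given mixture with weights $w_j$ and component values $\gamma_j$ of (3). By the Cauchy–Schwarz and Jensen inequalities,

$$E\{a_\pi(\theta_1)a_\pi(\theta_2)\}\le E\,r_\pi(S)^2\le\sum_jw_jJ(\gamma_j).$$

Here the $\gamma_j$ are 0.33, 0.58, 0.08 and 0.03. The bound is approximately 0.0040 for the MAP prior and 0.0033 for the robust MAP prior.

Some inflation does occur. With a single normal prior of standard deviation $s=19.9$ and a common control mean, the two Bayesian test statistics have correlation $\gamma s^2/(s^2+\sigma^2/n)=0.25$. The approval probability is then about 0.0020, three times its nominal value.

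## 5 Discussion

Control of the average type I error is the first moment of a much stronger property. For every prior, the conditional level of a Bayesian design is dominated in convex order by that of a static design. As a result, the worst case under a misspecified design prior has a closed form. It also makes the trade-off between bias and variance explicit. Allowing a variance reduction of $\gamma$ costs, in the worst case, a shift of exactly $\mu\sqrt\gamma$ in the normal quantile of the average type I error.

A sponsor and a regulator thus need not agree on one design prior, or on a list of scenarios. They can agree on a tolerance $\mu$ and read the required threshold from (6).

The results have limits. They do not restore strict type I error control, which remains incompatible with a gain in power [4]. Static borrowing is least favourable at a given distance between predictive distributions, which does not mean that a mixture has the smaller error at every $\theta$. For one particular pair of priors, direct integration will usually give a value below our bounds. Theorems 1 and 2 are sharp in finite samples, whereas the sharpness in Theorem 3 concerns exponents only.

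Finally, the proofs assume a single analysis and a prior that is fixed before the trial. They do not cover interim analyses, empirical Bayes weights or borrowing on the treatment contrast.

## Supplementary material

### S1 A comparison lemma

Call two events $B$ and $B'$ *nested given* a σ-field $\mathcal F$ if, almost surely, at least one of $\Pr(B\setminus B'\mid\mathcal F)$ and $\Pr(B'\setminus B\mid\mathcal F)$ is zero. This holds, for example, if both events are cut-offs in the same direction for one statistic, with $\mathcal F$-measurable critical values. For any two events,

$$\{\Pr(B\mid\mathcal F)-\Pr(B'\mid\mathcal F)\}_+\le\Pr(B\setminus B'\mid\mathcal F),\tag{9}$$

with equality if they are nested given $\mathcal F$.

**Lemma.** *Let $A,A',\Psi$ be events, let $\mathcal C,\mathcal S$ be σ-fields, and let $\varepsilon\ge0$ be a random variable. Suppose that*

1. *$A$ and $\Psi$ are nested given $\mathcal C$;*
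2. *$\Pr(A\mid\mathcal C)\le\Pr(A'\mid\mathcal C)+\varepsilon$;*
3. *$A'$ and $\Psi$ are nested given $\mathcal S$;*
4. *$\Pr(\Psi\mid\mathcal S)=c$.*

*Then $E\{\Pr(A\mid\mathcal S)-c\}_+\le E\{\Pr(A'\mid\mathcal S)-c\}_++E\varepsilon$.*

*Proof.* Apply (9) four times:

$$
\begin{aligned}
E\{\Pr(A\mid\mathcal S)-c\}_+&\le\Pr(A\setminus\Psi)&&\text{by condition 4}\\
&=E\{\Pr(A\mid\mathcal C)-\Pr(\Psi\mid\mathcal C)\}_+&&\text{by condition 1}\\
&\le E\{\Pr(A'\mid\mathcal C)-\Pr(\Psi\mid\mathcal C)\}_++E\varepsilon&&\text{by condition 2}\\
&\le\Pr(A'\setminus\Psi)+E\varepsilon\\
&=E\{\Pr(A'\mid\mathcal S)-c\}_++E\varepsilon&&\text{by conditions 3 and 4.}\qquad\square
\end{aligned}
$$

### S2 Proof of Theorem 1

(a) For any prior, the posterior $\pi(\cdot\mid x)$ has monotone likelihood ratio in $x$, so (1) is nondecreasing in $x$. It is also decreasing in $y$. We have

$$Y=S+(1-\lambda)(Y-X),\qquad X=S-\lambda(Y-X).\tag{10}$$

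For fixed $S$, increasing $Z$ therefore raises $Y$ and lowers $X$. Hence every Bayesian success region is an upper cut-off in $Z$ given $S$.

Fix $c\in(0,1)$, and apply the Lemma with

$$A=A_\pi,\quad A'=A_{\pi_\omega},\quad\Psi=\{Z\ge z_c\},\quad\mathcal C=\sigma(X),\quad\mathcal S=\sigma(\omega,S),\quad\varepsilon=0.$$

Given $X$, both $A$ and $\Psi$ are upper cut-offs in $Y$, which is condition 1. Applying (2) to $\pi$ and to $\pi_\omega$ gives $\Pr(A\mid X)=\alpha$ and $\Pr(A'\mid X,\omega)=\alpha$. Thus $\Pr(A'\mid X)=\alpha$, which is condition 2. Condition 3 was shown above, and condition 4 holds because $Z$ is independent of $(\omega,S)$.

The same independence gives $\Pr(A\mid\mathcal S)=r_\pi(S)$ and $\Pr(A'\mid\mathcal S)=r_{\pi_\omega}(S)$. Both have mean $\alpha$, so the Lemma yields the convex order.

(b) First let $\pi=\mathcal N(b,s^2)$, and put $w=s^2/(s^2+\sigma^2/n_c)$, so that $\gamma=\lambda(1-w)$. The posterior of $\delta$ is normal with variance

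$$\sigma^2/n_t+w\sigma^2/n_c=(1-\gamma)\,\sigma^2(1/n_t+1/n_c).$$

By (10), its mean is

$$Y-wX-(1-w)b=(1-w)(S-b)+(1-\gamma)(Y-X).$$

Dividing the mean by the posterior standard deviation gives $\sqrt\gamma\,G+\sqrt{1-\gamma}\,Z$, where $G=(S-b)/\sqrt{s^2+\sigma^2/n}$ is standard normal under $\pi$. Success means that this ratio is at least $z$. Hence

$$r_\pi(S)=h_\gamma(G).\tag{11}$$

A normal distribution with variance above $s^2$ is a mixture of normal distributions with variance $s^2$. Every $\pi\in\mathcal P_s$ can therefore be written as $\int\mathcal N(b,s^2)\,\nu(db)$. By (11), the conditional level of each component has the distribution of $h_\gamma(G)$, whatever the value of $b$. Part (a) now gives (4). $\square$

### S3 Proof of Theorem 2 and of (7)

Write $r=r_\pi(S)$, $h=h_\gamma$ and $L=m^*(S)/m(S)$, with $S\sim m$. Since $m>0$ everywhere, $\alpha^*=E(Lr)$. Choose a nondecreasing function $\ell$ such that $\ell(G)$ has the same distribution as $L$.

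*Step 1.* Fix $y\ge0$ and put $p=\Pr(L>y)$. Suppose that $0<p<1$, and let $c=h(z_p)$. By Theorem 1,

$$E[r\,\mathbb 1\{L>y\}]\le cp+E(r-c)_+\le cp+E\{h(G)-c\}_+=E[h(G)\,\mathbb 1\{G>z_p\}].$$

The event $\{G>z_p\}$ equals $\{\ell(G)>y\}$ almost surely. The resulting inequality also holds for $p\in\{0,1\}$. Integrating over $y$ gives

$$\alpha^*\le\bar\alpha:=E\{\ell(G)h(G)\}=\Pr\{\sqrt\gamma\,G^*+\sqrt{1-\gamma}\,N\ge z\},\tag{12}$$

where $G^*$ is independent of $N$ and has density $\ell$ relative to $\mathcal N(0,1)$.

*Step 2.* The problems of testing $G$ against $G^*$ and $m$ against $m^*$ have the same null distribution of the likelihood ratio. They therefore have the same curve $\beta$ and the same Kullback–Leibler divergence. As $\ell$ is nondecreasing, the Neyman–Pearson lemma gives $\Pr(G^*\ge g)=\beta\{\bar\Phi(g)\}$.

(a) Condition on $N$ in (12) and use Step 2. Under the stated equality conditions, $L$ is itself a nondecreasing function of the variable $G$ in (11), so $\alpha^*=\bar\alpha$.

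(b) Inserting the bound on $\beta$ in (a) gives

$$\alpha^*\le E\,\Phi\Big(\frac{\sqrt{1-\gamma}\,N-z}{\sqrt\gamma}+\mu\Big)=\Phi(-z+\mu\sqrt\gamma).$$

Equality holds for $\pi=\mathcal N(b,s^2)$ and $\pi^*=\mathcal N(b+\mu\sqrt{s^2+\sigma^2/n},\,s^2)$.

(c) We use the entropy decay of the Ornstein–Uhlenbeck semigroup, which is equivalent to the Gaussian logarithmic Sobolev inequality [18, Chapter 5]. For any $G^*$ independent of $N$, it states that

$$\mathrm{KL}\big(\sqrt\gamma\,G^*+\sqrt{1-\gamma}\,N\;\big\|\;G\big)\le\gamma\,\mathrm{KL}(G^*\,\|\,G).$$

By (12), Step 2 and the data processing inequality, $\mathrm{kl}(\bar\alpha,\alpha)\le\gamma\,\mathrm{KL}(m^*\|m)$. If $\alpha\le\alpha^*\le\bar\alpha$, then $\mathrm{kl}(\alpha^*,\alpha)\le\mathrm{kl}(\bar\alpha,\alpha)$. Data processing also gives $\mathrm{KL}(m^*\|m)\le\mathrm{KL}(\pi^*\|\pi)$.

For sharpness, take the extremal pair from (b) with $\mu\sqrt\gamma=z+\sqrt z$, and let $\alpha\to0$. Then $\alpha^*\to1$, so $\mathrm{kl}(\alpha^*,\alpha)\sim z^2/2$. Meanwhile $\gamma\,\mathrm{KL}(m^*\|m)=\gamma\mu^2/2\sim z^2/2$.

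(d) Let $\pi^*$ be the point mass at $\theta$, and let $\Lambda(\theta')$ be the log-likelihood ratio of $\theta'$ to $\theta$ based on $S$. Its mean under $\theta$ is $-d(\theta')$, where $d(\theta')=n(\theta-\theta')^2/(2\sigma^2)$. Let $\tilde\pi$ be the probability measure proportional to $e^{-d}\pi$. Jensen's inequality gives

$$\log\int e^{\Lambda}\,d\pi\ge\int\Lambda\,d\tilde\pi-\mathrm{KL}(\tilde\pi\|\pi).$$

Taking expectations under $\theta$ yields $\mathrm{KL}(m^*\|m)\le-\log\int e^{-d}\,d\pi$. Now apply (c). $\square$

*Proof of (7).* Suppose that a test based on $S$ has size $t_\omega$ under component $\omega$ of $m$. That component is normal with variance at least $s^2+\sigma^2/n$. The power under the corresponding component of $m^*$ is therefore at most $\Phi\{\Phi^{-1}(t_\omega)+\mu\}$. This function of $t_\omega$ is concave and increasing, so averaging over $\omega$ gives the claim. $\square$

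### S4 Proof of Theorem 3

(a) Since $a_\pi(\theta)=E\{r_\pi(S)\mid\theta\}$, this follows from Jensen's inequality and (4).

(b) For $\gamma'\le\gamma$,

$$h_{\gamma'}(G)=E\big\{h_\gamma\big(\sqrt{\gamma'/\gamma}\,G+\sqrt{1-\gamma'/\gamma}\,N\big)\mid G\big\}.$$

Hence $h_{\gamma'}(G)\le_{\rm cx}h_\gamma(G)$, and by (a) the pointwise error $a_i$ of each trial satisfies $a_i\le_{\rm cx}h_\gamma(G)$.

Let $f$ be convex, and put $F(p)=Ef\{\mathrm{Bin}(k,p)\}$. This function is convex, because $F''$ is a nonnegative combination of second differences of $f$. Hoeffding [19] showed that a sum of $k$ independent Bernoulli variables is dominated in convex order by the binomial variable with $k$ trials and the same mean. Applying this conditionally on the control means gives

$$Ef(R)\le EF\Big(\frac1k\sum_ia_i\Big)\le\frac1k\sum_iEF(a_i)\le EF\{h_\gamma(G)\}.$$

Given $G$, the sum in (b) is $\mathrm{Bin}\{k,h_\gamma(G)\}$, which proves the claim.

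(c) Put $\rho=\sqrt\lambda$ and $\tau=\sqrt{1-\lambda}$. Recall that $\log\bar\Phi(x)\sim-x^2/2$ as $x\to\infty$.

*Upper bounds.* Let $c=t/2$. By (a) with $s=0$,

$$\Pr\{a_\pi(\theta)\ge t\}\le\frac{E\{h_\lambda(G)-c\}_+}{t-c}\le\frac2t\,\bar\Phi\Big(\frac{z-\tau z_c}{\rho}\Big)=\alpha^{1/\lambda+o(1)}.$$

The indicator of $\{k\}$ is convex on $\{0,\dots,k\}$. By (b), $\Pr(R=k)$ is at most the probability that all $k$ variables $\rho G+\tau N_i$ exceed $z$. Their average must then exceed $z$, so

$$\Pr(R=k)\le\bar\Phi\Big(z\sqrt{k/\{1+(k-1)\lambda\}}\Big),$$

which has the stated exponent.

*Lower bounds.* Choose units in which $X-\theta$ and $Y-\theta$ have standard deviations $\rho$ and $\tau$. For a real number $u<z_{\alpha/2}/\tau$, put

$$\kappa=\tau z_{\alpha/2}-\tau^2u>0,\qquad \eta=\frac{\alpha}{2\bar\Phi(\tau u)}\exp\Big(\kappa u-\frac{\kappa^2}{2\rho^2}\Big).$$

Let $\pi$ be supported on $\{0,-\kappa\}$, with prior odds $\eta$ in favour of $0$.

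Suppose that $x\le-\rho^2u$ and $y\ge\tau^2u$. Given $x$, the posterior odds of $0$ are

$$\eta\exp\Big(\frac{2\kappa x+\kappa^2}{2\rho^2}\Big)\le\frac{\alpha}{2\bar\Phi(\tau u)}.$$

The probability (1) is therefore at most

$$\bar\Phi\Big(\frac{y+\kappa}{\tau}\Big)+\frac{\alpha}{2\bar\Phi(\tau u)}\,\bar\Phi\Big(\frac y\tau\Big)\le\frac\alpha2+\frac\alpha2.$$

This whole quadrant lies in the success region. Consequently

$$a_\pi(0)\ge\bar\Phi(\rho u)\,\bar\Phi(\tau u),\qquad\pi(\{0\})=\frac{\eta}{1+\eta}.$$

For the first claim, fix $u$ so negative that $\bar\Phi(\rho u)\bar\Phi(\tau u)\ge t$. Then $\kappa\sim\tau z$, and $-2\log\eta\sim z^2(1+\tau^2/\rho^2)=z^2/\lambda$, as required.

For the second claim, give all $k$ trials this prior and a common control mean, and take $u=\tau z/(\tau^2+k\rho^2)$. Then $\kappa\sim\tau(z-\tau u)$, and

$$-2\log\eta=z^2-\tau^2u^2-2\kappa u+\frac{\kappa^2}{\rho^2}+o(z^2)=\frac{(z-\tau u)^2}{\rho^2}+o(z^2).$$

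Since $\Pr(R=k)\ge\pi(\{0\})\,a_\pi(0)^k$, it follows that

$$-2\log\Pr(R=k)\le\frac{(z-\tau u)^2}{\rho^2}+ku^2+o(z^2)=\frac{kz^2}{1+(k-1)\lambda}+o(z^2).\qquad\square$$

### S5 Proof of Theorem 4

We apply the Lemma with $A=A_\pi$, with $A'$ the rejection event of the oracle, and with $\mathcal S=\sigma(\theta,S)$. In each model $S$ is sufficient under the null hypothesis, so $\Pr(A\mid\mathcal S)=r_\pi(S)$.

In model 1, let $C$ be the projection of $D$ onto the orthogonal complement of $T$. In models 2 and 3, let $C=X$. Given $\theta$, the statistics $Y$ and $C$ are independent.

The posterior of $\theta$ given all the data is $\pi(\cdot\mid C)$. In model 1 this follows by integrating out $\delta$, and in models 2 and 3 it follows from the independence of the two arms and their priors. Given $\theta$ and $Y=y$, the posterior probability of no benefit is $\Pr_\theta(Y\ge y)$. This follows from normal symmetry in model 1, gamma scaling in model 2, and the beta–binomial and gamma–Poisson tail identities in model 3.

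The overall posterior probability of no benefit is thus the null predictive probability $\Pr(Y\ge y\mid C)$. Hence $A$ is an upper cut-off in $Y$ given $C$, and

$$\Pr(A\mid C)\le\alpha\le\Pr(A'\mid C),$$

with equalities in models 1 and 2. This is condition 2 with $\varepsilon=0$. It remains to choose $\Psi$.

*Model 1.* Take $\mathcal C=\sigma(C)$, and let $\Psi$ be the one-sided level-$c$ $t$-test of $\delta=0$. By spherical symmetry, the $t$-statistic is independent of $(\theta,S)$, which gives condition 4.

For fixed $C$, increasing $Y$ adds a multiple of $T$ to $D$. This raises the least squares estimate $\hat\delta$ and leaves the residuals unchanged, which gives condition 1.

Let $\tilde T$ be the residual of $T$ after regression on $W$, and let $\mathrm{RSS}_0$ be the residual sum of squares contained in $S$. Then

$$\|T\|\,Y=(T-\tilde T)^{\mathsf T}D+\|\tilde T\|^2\hat\delta,\qquad t\propto\frac{\hat\delta}{\sqrt{\mathrm{RSS}_0-\|\tilde T\|^2\hat\delta^2}}.$$

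The term $(T-\tilde T)^{\mathsf T}D$ is a function of $S$. For fixed $S$, both $Y$ and $t$ therefore increase with $\hat\delta$, which gives condition 3.

*Model 2.* Take $\mathcal C=\sigma(X)$, and let $\Psi$ be the level-$c$ test that rejects for large $Y/X$. This ratio is independent of $(\theta,S)$. It increases with $Y$ both for fixed $X$ and for fixed $S$. Conditions 1, 3 and 4 follow.

*Model 3.* Let $U$ be an independent uniform variable, and take $\mathcal C=\sigma(X,U)$. Adding $U$ does not affect condition 2. Let $H(\cdot\mid S)$ be the null distribution function of $X$ given $S$, which is hypergeometric or binomial. Take the randomized conditional test

$$\Psi=\{(1-U)H(X-1\mid S)+UH(X\mid S)\le c\}.$$

It has conditional level $c$, which is condition 4. Since $H(x\mid S)$ is nonincreasing in $S$, the event $\Psi$ is an upper cut-off in $Y$ given $(X,U)$, which is condition 1. Given $(\theta,S)$, both $\Psi$ and $A'=\{X\le S-y_\theta\}$ are lower sets in the lexicographic order of $(X,U)$, which is condition 3.

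Finally, consider a beta or gamma treatment prior with first shape parameter at most one. Its posterior is stochastically increasing in $y$, so success is still an event $\{Y\ge q(X)\}$. This posterior is stochastically no larger than the posterior at $y+1$ under $d\theta_t/\theta_t$, read as a point mass at one if $y=n_t$ in the binary case. Given $\theta$, the posterior probability of no benefit is therefore at least $\Pr_\theta(Y>y)$.

It follows that $\Pr\{Y>q(X)\mid X\}\le\alpha$. Condition 2 then holds with $\varepsilon=E\{\max_y\Pr_\theta(Y=y)\mid X\}$, and the other conditions are unchanged. $\square$
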